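\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\numberwithin{equation}{section}

\title[Noncollapsing and uniformly positive scalar curvature]{A short proof of
noncollapsing for open three-manifolds with bounded curvature and uniformly
positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$3$-manifolds, positive scalar curvature, $\mu$-bubbles, injectivity radius}

\begin{document}

\begin{abstract}
We give a short proof of Dong's theorem that the injectivity radius of a complete
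noncompact three-manifold with $|K|\leq\Lambda$ and $R\geq 1$ is bounded below in
terms of $\Lambda$. The Gauss--Bonnet formula on a $\mu$-bubble bounds the volume
of balls from below directly, so no structure theory of collapsed manifolds is needed.
\end{abstract}

\maketitle

\section{Introduction}

Yau \cite{Yau82} asked which three-manifolds carry complete metrics of positive
scalar curvature. For uniformly positive scalar curvature,
Bessi\`eres--Besson--Maillot \cite{BBM11} gave an answer by Ricci flow, assuming
bounds on both the sectional curvature and the injectivity radius. The same
assumptions appear in the study of the moduli space of such metrics in
\cite{BBMM21}. Dong \cite{Don22} discovered that on an open manifold the second
assumption follows from the others, so it can be removed from both results. For the
classification without any bound on the sectional curvature, see Wang \cite{Wan22}.

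The purpose of this note is to give a simpler proof of Dong's theorem. Manifolds
are smooth and connected unless stated otherwise, and need not be orientable. We
write $K_g$ for the sectional curvature and $R_g$ for the scalar curvature.

\begin{thm}[Dong]\label{main-thm}
Let $(M^3,g)$ be a complete noncompact Riemannian manifold with
$|K_g|\leq\Lambda$ and $R_g\geq 1$. Then $\inj(p)\geq r_0$ for every $p\in M$,
where $r_0>0$ depends only on $\Lambda$.
\end{thm}

The proof gives $r_0=c_0e^{-32\sqrt{\Lambda}}$ with a universal constant $c_0>0$.
In \cite{Don22}, linear volume growth is deduced from Theorem \ref{main-thm}. We
go in the opposite direction, and first prove an explicit volume estimate.

\begin{thm}\label{volume-thm}
Under the hypotheses of Theorem \ref{main-thm}, for all $p\in M$ and $r>15$,
$$
\Vol B(p,r)\geq \frac{\pi}{2\Lambda}\,(r-15).
$$
\end{thm}

\begin{rmk}
The order of this estimate in $r$ and $\Lambda$ is optimal. For
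$\Lambda\geq\frac12$, the product of a line with a two-sphere of curvature
$\Lambda$ satisfies the hypotheses and has $\Vol B(p,r)\leq 8\pi r/\Lambda$.
\end{rmk}

Here is the idea. Take a level set of a smoothed distance function, and replace it
by a $\mu$-bubble $\Sigma$ of no larger area. Since $R_g\geq1$, stability forces
$\Sigma$ to have positive Euler characteristic, so its total curvature is at least
$2\pi$. Since $K_g\leq\Lambda$, the Gauss equation bounds the same total curvature
by $\Lambda\Area(\Sigma)+\frac14\int_\Sigma H^2$. The mean curvature $H$ has no a
priori pointwise bound, but we prescribe it so that the stability inequality
absorbs the last term. Hence $\Sigma$, and with it the level set, has area at least
$\pi/\Lambda$. The coarea formula gives Theorem \ref{volume-thm}, and Theorem
\ref{main-thm} follows by comparison geometry.

The only earlier proof of Theorem \ref{main-thm} that we know is the one in
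\cite{Don22}. It passes to a collapsed Gromov--Hausdorff limit, shows that a
two-dimensional limit is an orbifold without boundary, and uses Fukaya's fibration
theorem \cite{Fuk88} to find wide Seifert fibered or torical bands. These are then
excluded by three-manifold topology and Gromov's width inequality. We use none of
these steps. We keep two standard facts which also underlie that proof: the
existence of $\mu$-bubbles, on which the width inequality rests, and the fact that
under bounded curvature a small injectivity radius forces small volume. They are
stated as Propositions \ref{existence} and \ref{cgt}, and neither involves a lower
bound on scalar curvature.

\begin{rmk}
The individual devices in our argument are known. The idea of applying
$\mu$-bubble methods to this theorem comes from \cite{Don22}. The $\mu$-bubbles
themselves and the tangent function used below are due to Gromov \cite{Gro19}, and
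the way stability is combined with the Gauss equation goes back to Schoen--Yau
\cite{SY79}. The closest argument we know is that of Lott \cite[Section 2]{Lot26},
who compares the area of a $\mu$-bubble with that of a reference surface, as in
our Step 1, in order to bound its genus. The lower bound for the area of a minimal
sphere under an upper curvature bound is classical, and is the starting point of
Mazet--Rosenberg \cite{MR14}. Minimal disks and the Gauss--Bonnet formula were
applied to injectivity radius estimates, under different hypotheses, by Ma
\cite{Ma14}. What we add is the combination of these devices in Proposition
\ref{area}.
\end{rmk}

\section{\texorpdfstring{$\mu$}{mu}-bubbles with bounded curvature}

We start with the existence theorem for $\mu$-bubbles; see
\cite[Section 5.1]{Gro19}, \cite[Proposition 2.1]{Zhu21} and
\cite[Proposition 12]{CL24}. For a subset $\Omega$ of a manifold with boundary
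$Y$, we write $\partial\Omega$ for its boundary in the interior $\mathring Y$.

\begin{prop}\label{existence}
Let $Y$ be a compact Riemannian three-manifold, possibly disconnected, with
$\partial Y=\partial_-\sqcup\partial_+$, where $\partial_\pm$ are nonempty unions
of boundary components. Let $h\in C^\infty(\mathring Y)$ tend to $+\infty$ at
$\partial_-$ and to $-\infty$ at $\partial_+$. Let $\Omega_0\subset Y$ be a smooth
region which contains a neighborhood of $\partial_-$ and misses a neighborhood of
$\partial_+$. Then the functional
$$
\mathcal A(\Omega)=\Area(\partial\Omega)-\int_Y(\chi_\Omega-\chi_{\Omega_0})\,h
$$
has a minimizer among sets $\Omega$ of finite perimeter with
$\Omega\triangle\Omega_0\Subset\mathring Y$, and the boundary of the minimizer is
a smooth closed embedded surface in $\mathring Y$.
\end{prop}

The proof in \cite{CL24} is the direct method, with collars of $\partial_\pm$ as
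barriers. It uses neither connectedness nor orientability.

The next proposition is the main step.

\begin{prop}\label{area}
Let $(M^3,g)$ satisfy $K_g\leq\Lambda$ and $R_g\geq1$, and let
$\rho:M\to\mathbb R$ be a smooth proper function with $|\nabla\rho|\leq2$. If $t$
and $t\pm4\pi$ are regular values of $\rho$ lying in $\rho(M)$, then
$$
\Area(\{\rho=t\})\geq\frac{\pi}{\Lambda}.
$$
\end{prop}

\begin{proof}
Apply Proposition \ref{existence} with
\begin{gather*}
Y=\{|\rho-t|\leq4\pi\},\qquad \partial_\pm=\{\rho=t\pm4\pi\},\\
\Omega_0=Y\cap\{\rho<t\},\qquad h=-\tan\frac{\rho-t}{8}.
\end{gather*}
Let $\Omega$ be the minimizer and $\Sigma=\partial\Omega$. Since $M$ is connected,
some path in $Y$ joins $\partial_-$ to $\partial_+$. This path must cross
$\Sigma$, so $\Sigma$ is nonempty. Note also that
\begin{equation}\label{grad}
|\nabla h|=\tfrac18(1+h^2)|\nabla\rho|\leq\tfrac14(1+h^2).
\end{equation}

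\smallskip
\emph{Step 1: minimality.} The function $h$ is positive on $\Omega_0$ and
nonpositive outside it. Therefore
\begin{equation}\label{compare}
\Area(\Sigma)\leq\Area(\Sigma)+\int_{\Omega\triangle\Omega_0}|h|
=\mathcal A(\Omega)\leq\mathcal A(\Omega_0)=\Area(\{\rho=t\}).
\end{equation}
It remains to show that $\Area(\Sigma)\geq\pi/\Lambda$.

\smallskip
\emph{Step 2: stability.} Let $\nu$ be the outer unit normal of $\Omega$ along
$\Sigma$, let $\kappa_1,\kappa_2$ be the principal curvatures, and let
$H=\kappa_1+\kappa_2=\operatorname{div}_\Sigma\nu$. A variation with normal speed
$\psi$ changes $\mathcal A$ at the rate $\int_\Sigma(H-h)\psi$, so $H=h$ on
$\Sigma$. Now move $\Sigma$ through its parallel surfaces. Along this variation
$H'=-\Ric(\nu,\nu)-\kappa_1^2-\kappa_2^2$, and the second derivative of
$\mathcal A$ at $\Omega$ is nonnegative. Thus
\begin{equation}\label{stable}
\int_\Sigma\bigl(\Ric(\nu,\nu)+\kappa_1^2+\kappa_2^2+\partial_\nu h\bigr)\leq0.
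\end{equation}
Let $K_\Sigma$ be the Gauss curvature of $\Sigma$, and let $\sigma$ be the
sectional curvature of $g$ on the tangent planes of $\Sigma$. Then
\begin{equation}\label{gauss}
K_\Sigma=\sigma+\kappa_1\kappa_2,\qquad \Ric(\nu,\nu)=\tfrac12R_g-\sigma .
\end{equation}
Since $R_g\geq1$ and
$\kappa_1^2+\kappa_1\kappa_2+\kappa_2^2\geq\frac34(\kappa_1+\kappa_2)^2$, we get
$$
\Ric(\nu,\nu)+\kappa_1^2+\kappa_2^2
=\tfrac12R_g-K_\Sigma+\kappa_1^2+\kappa_1\kappa_2+\kappa_2^2
\geq\tfrac12-K_\Sigma+\tfrac34h^2 .
$$
Inserting this and \eqref{grad} into \eqref{stable} gives
\begin{equation}\label{lower}
\int_\Sigma K_\Sigma\geq\int_\Sigma\bigl(\tfrac14+\tfrac12h^2\bigr)>0 .
\end{equation}
By the Gauss--Bonnet formula the left side equals $2\pi\chi(\Sigma)$. Being
positive, it is at least $2\pi$.

\smallskip
\emph{Step 3: the upper curvature bound.} We have $\sigma\leq\Lambda$ and
$\kappa_1\kappa_2\leq\frac14H^2=\frac14h^2$. So \eqref{gauss} and then
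\eqref{lower} give
$$
\int_\Sigma K_\Sigma\leq\Lambda\Area(\Sigma)+\frac14\int_\Sigma h^2
\leq\Lambda\Area(\Sigma)+\frac12\int_\Sigma K_\Sigma .
$$
Hence $\Lambda\Area(\Sigma)\geq\frac12\int_\Sigma K_\Sigma\geq\pi$, and
\eqref{compare} finishes the proof.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{volume-thm}]
By the standard smoothing of Lipschitz functions \cite[Section 2]{GW79}, there is
a smooth function $\rho$ on $M$ with
$$
|\rho-d(p,\cdot)|\leq1,\qquad|\nabla\rho|\leq2 .
$$
Since $M$ is complete and noncompact, $\rho$ is proper and takes every value in
$[1,\infty)$. As $14-4\pi>1$, Sard's theorem shows that Proposition \ref{area}
applies to almost every $t\geq14$. The set $\{14<\rho<r-1\}$ lies in $B(p,r)$, so
the coarea formula yields
$$
2\Vol B(p,r)\geq\int_{\{14<\rho<r-1\}}|\nabla\rho|
=\int_{14}^{r-1}\Area(\{\rho=t\})\,dt\geq\frac{\pi}{\Lambda}(r-15).\qedhere
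$$
\end{proof}

To pass from volume to injectivity radius we use the classical estimate of
Cheeger--Gromov--Taylor \cite[Theorems 4.3 and 4.7]{CGT82}, in the following form.

\begin{prop}\label{cgt}
There is a universal constant $c_0>0$ such that every complete Riemannian
three-manifold with $|K|\leq1$ satisfies $\inj(p)\geq c_0\Vol B(p,1)$ at each
point $p$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Fix $p\in M$. Theorem \ref{volume-thm} gives $\Vol B(p,16)\geq1/\Lambda$. Since
$1\leq R_g\leq6\Lambda$, we have $\Lambda^{-1/2}<16$, so by the Bishop--Gromov
inequality
$$
\frac{\Vol B(p,\Lambda^{-1/2})}{\Vol B(p,16)}
\geq\frac{\int_0^1\sinh^2u\,du}{\int_0^{16\sqrt\Lambda}\sinh^2u\,du}
\geq e^{-32\sqrt\Lambda}.
$$
Applying Proposition \ref{cgt} to the metric $\Lambda g$ and scaling back, we
conclude that
$$
\inj(p)\geq c_0\Lambda\Vol B(p,\Lambda^{-1/2})\geq c_0e^{-32\sqrt\Lambda}.\qedhere
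$$
\end{proof}

\begin{rmk}
As observed in \cite{Don22}, Theorem \ref{main-thm} extends to closed manifolds of
large diameter. This is also visible here. The bound on $\Vol B(p,16)$ uses only
the levels $14<t<15$, so noncompactness is needed only to know that $\rho$ reaches
the value $15+4\pi<28$. That holds as soon as some point is at distance at least
$29$ from $p$, and hence for every $p$ if the diameter is at least $58$. We have
not tried to optimize this constant.
\end{rmk}

\begin{thebibliography}{BBMM21}

\bibitem[BBM11]{BBM11}
L.~Bessi\`eres, G.~Besson and S.~Maillot,
\emph{Ricci flow on open 3-manifolds and positive scalar curvature},
Geom. Topol. \textbf{15} (2011), 927--975.

\bibitem[BBMM21]{BBMM21}
L.~Bessi\`eres, G.~Besson, S.~Maillot and F.~C.~Marques,
\emph{Deforming 3-manifolds of bounded geometry and uniformly positive scalar
curvature}, J. Eur. Math. Soc. \textbf{23} (2021), 153--184.

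\bibitem[CGT82]{CGT82}
J.~Cheeger, M.~Gromov and M.~Taylor,
\emph{Finite propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds},
J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem[CL24]{CL24}
O.~Chodosh and C.~Li,
\emph{Generalized soap bubbles and the topology of manifolds with positive scalar
curvature}, Ann. of Math. (2) \textbf{199} (2024), 707--740; arXiv:2008.11888.

\bibitem[Don22]{Don22}
C.~Dong,
\emph{Three-manifolds with bounded curvature and uniformly positive scalar
curvature}, arXiv:2210.14442.

\bibitem[Fuk88]{Fuk88}
K.~Fukaya,
\emph{A boundary of the set of the Riemannian manifolds with bounded curvatures
and diameters}, J. Differential Geom. \textbf{28} (1988), 1--21.

\bibitem[Gro19]{Gro19}
M.~Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem[GW79]{GW79}
R.~E.~Greene and H.~Wu,
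\emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic
functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

\bibitem[Lot26]{Lot26}
J.~Lott,
\emph{Remark about scalar curvature on certain noncompact manifolds},
arXiv:2601.02726.

\bibitem[Ma14]{Ma14}
L.~Ma,
\emph{Injectivity radius bound and good leaf foliation in 3-manifolds},
arXiv:1403.3960.

\bibitem[MR14]{MR14}
L.~Mazet and H.~Rosenberg,
\emph{On minimal spheres of area $4\pi$ and rigidity},
Comment. Math. Helv. \textbf{89} (2014), 921--928.

\bibitem[SY79]{SY79}
R.~Schoen and S.-T.~Yau,
\emph{Existence of incompressible minimal surfaces and the topology of three
dimensional manifolds with non-negative scalar curvature},
Ann. of Math. (2) \textbf{110} (1979), 127--142.

\bibitem[Wan22]{Wan22}
J.~Wang,
\emph{Topology of 3-manifolds with uniformly positive scalar curvature},
preprint, 2022.

\bibitem[Yau82]{Yau82}
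S.-T.~Yau, \emph{Problem section}, Seminar on Differential Geometry,
Ann. of Math. Stud. \textbf{102}, Princeton Univ. Press, 1982, 669--706.

\bibitem[Zhu21]{Zhu21}
J.~Zhu, \emph{Width estimate and doubly warped product},
Trans. Amer. Math. Soc. \textbf{374} (2021), 1497--1511.

\end{thebibliography}

\end{document}
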